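\documentclass[reqno,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\m}{\mathtt{m}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assertion}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Iterated perturbed random walks via stationary delays]{Renewal theorems for iterated perturbed random walks in intermediate generations: a short proof via stationary delays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $V_j(t)$ be the mean number of individuals of generation $j$ born by time $t$ in a general branching process driven by a perturbed random walk. Bohun, Iksanov, Marynych and Rashytov found analogues for $V_j$ of the elementary renewal theorem, the key renewal theorem and Blackwell's theorem when $j=j(t)=o(t^{2/3})$. We derive all of these from one identity: adding $j$ independent stationary delays turns $V_j$ into the expectation of a $j$th power. The delays are then removed by monotonicity. The argument needs no smoothness of the step distribution, and under heavy tails it covers a wider range of generations.
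\end{abstract}

\keywords{Convolution powers, general branching process, key renewal theorem, perturbed random walk, stationary delay}
\subjclass[2020]{Primary: 60K05, 60J80}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The renewal function of a random walk with positive steps of finite mean is asymptotically linear. It becomes exactly linear when the walk starts after a suitable random time, the \emph{stationary delay}; see Chapter V of \cite{Asmussen}. The purpose of this note is to show that this classical fact also governs high convolution powers of the renewal function, and with them the mean generation sizes of a class of branching processes.

We begin with the model. Take independent copies $(\xi_i,\eta_i)$, $i\in\mn$, of a vector $(\xi,\eta)$ whose components are almost surely positive and may be dependent. We always assume that $\m:=\me\xi<\infty$. With $S_0:=0$ and $S_i:=\xi_1+\cdots+\xi_i$, the points $T_i:=S_{i-1}+\eta_i$, $i\in\mn$, form a \emph{perturbed random walk}. Consider a population founded by one individual born at time $0$, in which every individual has children at the ages given by its own independent copy of $(T_i)_{i\in\mn}$. The birth times in the successive generations constitute the \emph{iterated perturbed random walk}.

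Let $V_j(t)$ be the expected number of births in generation $j$ up to and including time $t$. Write $U(t):=\sum_{i\geq 0}\mmp\{S_i\leq t\}$ and $G(t):=\mmp\{\eta\leq t\}$. Independence of $S_{i-1}$ and $\eta_i$, together with the branching property, gives
\begin{equation}\label{eq:def}
V_0=\1_{[0,\infty)},\qquad V:=V_1=U\ast G,\qquad V_j=V\ast V_{j-1},\quad j\in\mn.
\end{equation}
Here $(u\ast v)(t):=\int_{[0,\,t]}u(t-y)\,\dd v(y)$, and all these functions vanish on $(-\infty,0)$. In the terminology of Bohun, Iksanov, Marynych and Rashytov \cite{BIMR}, generation $j=j(t)$ is \emph{early} if $j$ is fixed, \emph{late} if $j$ is of order $t$, and \emph{intermediate} if $j\to\infty$ and $j=o(t)$. For early and late generations see \cite{IRS} and \cite{Biggins}, respectively.

The main results of \cite{BIMR} are Theorems 2.2, 2.5 and 2.7 and Corollary 2.8 (we use the numbering of the arXiv version). They extend the three basic renewal theorems to intermediate generations. The hardest is Theorem 2.5, which gives the asymptotics of $V_j(t)$ for $j=o(t^{2/3})$. We know of two earlier approaches.
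\begin{enumerate}
\item[1)] In \cite{BIMR}, $V$ is written as a linear function plus a signed remainder, and the terms in the binomial expansion of $V_j$ are bounded in total variation. The required estimate of the remainder comes from Frenk's Banach algebra theory \cite{Frenk} and needs the law of $\xi$ to be spread-out. The heavy-tailed case is treated separately, by induction and Sgibnev's theorem \cite{Sgibnev}.
\item[2)] Buraczewski, Iksanov and Marynych \cite{BIM} treat convolution powers of general infinite measures by an exponential change of measure and a local limit theorem for triangular arrays, which they prove by Fourier inversion. Given more moments, their method goes beyond $t^{2/3}$, which we do not attempt. Their application to renewal functions again uses \cite{Frenk} and the spread-out assumption.
\end{enumerate}

The proof below requires no estimate of $V(t)-t/\m$ and no local limit theorem. It starts from the exact formula
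\begin{equation}\label{eq:identity}
\me V_j(x-A_j)=\frac{\me(x-B_j)_+^j}{\m^j j!},\quad x\in\mr,~~j\in\mn,
\end{equation}
where $A_j$ is a sum of $j$ independent stationary delays, $B_j:=\eta_1+\cdots+\eta_j$ and $x_+:=\max(x,0)$. Near $x=t$, the function $x^j$ varies on the scale $t/j$. If the variances are finite, $A_j$ and $B_j$ fluctuate on the scale $j^{1/2}$. One therefore expects that both sums may be replaced by their means when $j^{1/2}=o(t/j)$, which is precisely the condition $j=o(t^{2/3})$. Proposition \ref{prop:main} justifies this with two inequalities, and it covers heavy tails at the same time.

The ingredients have the following origins. The case $j=1$, $\eta=0$ of \eqref{eq:identity} is the classical fact recalled above. Carlsson and Nerman \cite{CN} based a proof of Lorden's inequality on it, and \cite{BIMR} uses it to estimate $U$. The right-hand side of \eqref{eq:identity} appears in Proposition 3.3 of \cite{BIMR} as the $j$th convolution power of an integrated distribution function, and in \cite{IRS} as a centering. The authors of \cite{BIMR} note that their proposition rarely applies to $V$. Our point is that $V$ always has the required form after a stationary delay. Undoing a smoothing by monotonicity, with the upper bound proved first and then used for the lower bound, is a standard Tauberian device, familiar from proofs of the Wiener--Ikehara theorem and from \cite{Stone}. The reduction of the key renewal theorem to relation \eqref{eq:ratio} below follows \cite{BIMR}.

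Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs. The appendix records the key renewal theorem for the first generation.

\section{Results}\label{sec:results}

Throughout, $j=j(t)$ is a function with values in $\mn$, not necessarily divergent. Limits are taken as $t\to\infty$ unless stated otherwise, and $\sim$ means that the ratio of the two sides tends to $1$.

\subsection{Elementary renewal theorems for intermediate generations}

The first theorem describes generations in which $V$ may be replaced by $t/\m$.

\begin{thm}\label{thm:elem1}
Fix $r\in(1,2]$. Let $\mmp\{\xi>t\}=O(t^{-r})$ if $r<2$, and $\me\xi^2<\infty$ if $r=2$. Let also $\me\min(\eta,t)=O(t^{2-r})$. If $j=o(t^{(r-1)/r})$, then
$$
V_j(t)~\sim~\frac{t^j}{\m^j j!}.
$$
\end{thm}

Theorem 2.2 of \cite{BIMR} has the same condition on $\eta$ and assumes either $\me\xi^r<\infty$, or $r<2$ and $\mmp\{\xi>t\}\sim{\rm const}\cdot t^{-r}$. Each alternative implies our condition on $\xi$. The range obtained there is $j=o(t^{(r-1)/2})$, which is narrower when $r<2$.

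Once $j$ reaches the order $t^{1/2}$, a correction factor appears.

\begin{thm}\label{thm:elem2}
Let $\me\xi^3<\infty$ and $\me\eta^2<\infty$. If $j=o(t^{2/3})$, then
$$
V_j(t)~\sim~\frac{t^j}{\m^j j!}\exp\Big(\frac{\gamma_0\m j^2}{t}\Big),\qquad\text{where}\quad \gamma_0:=\frac{\me\xi^2}{2\m^2}-\frac{\me\eta}{\m}.
$$
\end{thm}

This is Theorem 2.5 of \cite{BIMR} without the spread-out assumption.

\begin{rem}
Even lattice laws are allowed. If $\xi=\eta=1$, then $V_j(n)=\binom{n}{j}$ for $n\in\mn$, and Theorem \ref{thm:elem2} becomes the familiar relation $\binom{n}{j}\sim (n^j/j!)e^{-j^2/(2n)}$. For $j\sim cn^{2/3}$ an extra factor $e^{-c^3/6}$ is needed, so the range of $j$ cannot be enlarged.
\end{rem}

\subsection{The key renewal theorem and Blackwell's theorem for intermediate generations}

We call $\xi$ \emph{nonlattice} if $\mmp\{\xi\in d\mathbb{Z}\}<1$ for every $d>0$. Spread-out laws are nonlattice, so the next two statements contain Theorem 2.7 and Corollary 2.8 of \cite{BIMR}.

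\begin{thm}\label{thm:key}
Let $\xi$ be nonlattice, and let $\xi$, $\eta$ and $j$ satisfy the hypotheses of either (a) Theorem \ref{thm:elem1} or (b) Theorem \ref{thm:elem2}. Then, for every directly Riemann integrable $f:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:key}
\frac{(f\ast V_j)(t)}{V_{j-1}(t)}~\to~ I:=\frac{1}{\m}\int_0^\infty f(y)\,\dd y.
\end{equation}
The denominator is asymptotically equivalent to $t^{j-1}/(\m^{j-1}(j-1)!)$ in case (a), and to this quantity multiplied by $\exp(\gamma_0\m j^2/t)$ in case (b).
\end{thm}

\begin{cor}\label{cor:blackwell}
In the setting of Theorem \ref{thm:key}, for each $h>0$,
\begin{equation}\label{eq:blackwell}
V_j(t+h)-V_j(t)~\sim~\frac{h}{\m}V_{j-1}(t).
\end{equation}
\end{cor}

The moment conditions matter only for the explicit form of $V_{j-1}(t)$, as the following complement shows. It is not used in the proofs of the results above.

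\begin{assertion}\label{prop:all}
Relations \eqref{eq:key} and \eqref{eq:blackwell} hold for every $j=o(t)$, provided only that $\xi$ is nonlattice and $\m<\infty$.
\end{assertion}

\section{Proofs}\label{sec:proofs}

\subsection{A preparatory identity}

The stationary delay $\xi^\ast$ is a random variable with density $\m^{-1}\mmp\{\xi>x\}$ on $(0,\infty)$. By Fubini's theorem, for $s>0$,
\begin{equation}\label{eq:delay}
\me e^{-s\xi^\ast}=\frac{1-\me e^{-s\xi}}{\m s},\qquad \me\xi^\ast=\frac{\me\xi^2}{2\m},\qquad \me(\xi^\ast)^2=\frac{\me\xi^3}{3\m}.
\end{equation}
Recall that $A_j$ and $B_j$ are sums of $j$ independent copies of $\xi^\ast$ and of $\eta$, respectively.

\begin{proof}[Proof of \eqref{eq:identity}]
As functions of $x$, both sides are distribution functions of measures on $[0,\infty)$. By \eqref{eq:def} and \eqref{eq:delay}, the Laplace transforms of these measures are
$$
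\Big(\frac{\me e^{-s\eta}}{1-\me e^{-s\xi}}\Big)^j\Big(\frac{1-\me e^{-s\xi}}{\m s}\Big)^j\qquad\text{and}\qquad \frac{(\me e^{-s\eta})^j}{(\m s)^j},\qquad s>0.
$$
The transforms coincide, hence so do the measures.
\end{proof}

\subsection{Removing the delays and proofs of Theorems \ref{thm:elem1} and \ref{thm:elem2}}

Both theorems are special cases of one statement.

\begin{assertion}\label{prop:main}
Suppose that, for some $a,b\in\mr$ and $\rho>0$,
\begin{equation}\label{eq:laplace}
\me e^{-s(\xi^\ast-a)}=1+O(s^\rho)\quad\text{and}\quad \me e^{-s(\eta-b)}=1+O(s^\rho),\quad s\to 0+.
\end{equation}
If $j=o(t^{\rho/(\rho+1)})$, then, for each fixed $h\in\mr$,
$$
V_j(t+h)~\sim~\frac{(t+(a-b)j)^j}{\m^j j!}.
$$
\end{assertion}

\begin{proof}
Put $\tau:=t+(a-b)j$. Since $\tau\sim t$, we may assume that $\tau>0$. Define
$$
s:=\frac{j}{\tau},\qquad X_t:=s(A_j-aj),\qquad Y_t:=s(B_j-bj),\qquad F_t(u):=\frac{\m^j j!}{\tau^j}\,V_j\Big(t+\frac{u}{s}\Big),\quad u\in\mr.
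$$
The function $F_t$ is nonnegative and nondecreasing, and we have to show that $F_t(sh)\to 1$.

The condition on $j$ means that $js^\rho\to 0$; in particular, $s\to 0$. By \eqref{eq:laplace}, for $k=1,2$, both $\me e^{-kX_t}$ and $\me e^{-kY_t}$ have the form $(1+O(s^\rho))^j$ and so tend to $1$. Thus $\me(e^{-X_t}-1)^2\to 0$, whence $X_t\to 0$ in probability. Likewise, $Y_t\to 0$ in probability.

For $x=t+aj+u/s$ we have $x-A_j=t+(u-X_t)/s$ and $x-B_j=\tau(1+(u-Y_t)/j)$. Hence \eqref{eq:identity} reads $\me F_t(u-X_t)=\me(1+(u-Y_t)/j)_+^j$. Since $(1+v)_+\leq(1+v/j)_+^j\leq e^v$ for all real $v$, we obtain
\begin{equation}\label{eq:sandwich}
\me(1+u-Y_t)_+~\leq~\me F_t(u-X_t)~\leq~e^u\,\me e^{-Y_t},\quad u\in\mr.
\end{equation}
Fix $\varepsilon\in(0,1/3)$.

\smallskip
\noindent{\sc Upper bound.} By monotonicity and \eqref{eq:sandwich},
$$
F_t(u)\,\mmp\{X_t\leq\varepsilon\}\leq \me F_t(u+\varepsilon-X_t)\leq e^{u+\varepsilon}\,\me e^{-Y_t}.
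$$
The factors $\mmp\{X_t\leq\varepsilon\}$ and $\me e^{-Y_t}$ tend to $1$ and do not depend on $u$. So, for all large $t$,
\begin{equation}\label{eq:upper}
F_t(u)\leq e^{u+2\varepsilon}\quad\text{for every }u\in\mr.
\end{equation}

\noindent{\sc Lower bound.} The variable $F_t(-2\varepsilon-X_t)$ is at most $F_t(-\varepsilon)$ when $X_t\geq-\varepsilon$, and by \eqref{eq:upper} it is always at most $e^{-X_t}$. Therefore \eqref{eq:sandwich} with $u=-2\varepsilon$ gives, for large $t$,
$$
(1-3\varepsilon)\,\mmp\{Y_t\leq\varepsilon\}\leq \me F_t(-2\varepsilon-X_t)\leq F_t(-\varepsilon)+\me e^{-X_t}\1_{\{X_t<-\varepsilon\}}.
$$
The last term is at most $(\me e^{-2X_t}\,\mmp\{X_t<-\varepsilon\})^{1/2}$, which tends to $0$. Thus $\liminf F_t(-\varepsilon)\geq 1-3\varepsilon$.

\smallskip
For large $t$ we have $|sh|\leq\varepsilon$, so that $F_t(-\varepsilon)\leq F_t(sh)\leq e^{3\varepsilon}$. It remains to let $t\to\infty$ and then $\varepsilon\to 0$.
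\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elem1}]
If $r<2$, then $\mmp\{\xi^\ast>t\}=O(t^{1-r})$. If $r=2$, then $\me\xi^\ast<\infty$. In either case the bound $\me\min(\zeta,t)=O(t^{2-r})$ holds for $\zeta=\xi^\ast$ as well as for $\zeta=\eta$. Consequently,
$$
0\leq 1-\me e^{-s\zeta}\leq s\,\me\min(\zeta,1/s)=O(s^{r-1}),\quad s\to 0+.
$$
Apply Proposition \ref{prop:main} with $a=b=0$ and $\rho=r-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:elem2}]
By \eqref{eq:delay}, both $\zeta=\xi^\ast$ and $\zeta=\eta$ have finite second moments, so $\me e^{-s\zeta}=1-s\,\me\zeta+O(s^2)$ as $s\to 0+$. Hence Proposition \ref{prop:main} applies with $a=\me\xi^\ast$, $b=\me\eta$ and $\rho=2$. Here $a-b=\gamma_0\m$, and
\[
(t+\gamma_0\m j)^j=t^j\exp\Big(\frac{\gamma_0\m j^2}{t}+O\Big(\frac{j^3}{t^2}\Big)\Big)~\sim~t^j\exp\Big(\frac{\gamma_0\m j^2}{t}\Big).\qedhere
\]
\end{proof}

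\subsection{Proofs of Theorem \ref{thm:key} and Corollary \ref{cor:blackwell}}\label{sec:key}

We have just checked the hypotheses of Proposition \ref{prop:main} in cases (a) and (b). The asymptotics it provides does not depend on $h$. Applying it to $j-1$, we get
\begin{equation}\label{eq:ratio}
V_{j-1}(t+h)~\sim~V_{j-1}(t)\quad\text{for each fixed }h\in\mr.
\end{equation}
The explicit equivalents of $V_{j-1}(t)$ follow from Theorems \ref{thm:elem1} and \ref{thm:elem2}, because $(j^2-(j-1)^2)/t\to 0$. Along those $t$ for which $j(t)=1$, both claims are trivial.

By Lemma \ref{lem:first}, the function $g:=f\ast V$ is bounded and tends to $I$. So, given $\varepsilon>0$, there are $C,h>0$ such that $|g-I|\leq\varepsilon+C\1_{[0,\,h)}$ on $[0,\infty)$. Since $f\ast V_j=g\ast V_{j-1}$, it follows that
$$
|(f\ast V_j)(t)-IV_{j-1}(t)|\leq\varepsilon V_{j-1}(t)+C\big(V_{j-1}(t)-V_{j-1}(t-h)\big).
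$$
By \eqref{eq:ratio}, the last term is $o(V_{j-1}(t))$. This proves \eqref{eq:key}.

For the corollary, use \eqref{eq:key} at time $t+h$, with $f=\1_{[0,\,h)}$ and with the function $j(\cdot-h)$, which obeys the same growth condition as $j$. This gives $V_j(t+h)-V_j(t)\sim(h/\m)V_{j-1}(t+h)$, and \eqref{eq:ratio} yields \eqref{eq:blackwell}.\qed

\subsection{Proof of Proposition \ref{prop:all}}

In view of Section \ref{sec:key}, it suffices to prove \eqref{eq:ratio} for every $j=o(t)$. The elementary renewal theorem $U(x)\sim x/\m$ and dominated convergence give $V(x)\sim x/\m$ as $x\to\infty$. Also, $V_2(x)\geq V(x/2)^2$. Hence there is $c>0$ such that
$$
x\leq c\,(1+V(x))\quad\text{and}\quad \int_{[0,\,x]}z\,\dd V(z)\leq xV(x)\leq c\,(V(x)+V_2(x)),\quad x\geq 0.
$$
Let $n\in\mn$. Write $t=(t-y_1-\cdots-y_n)+y_1+\cdots+y_n$ and integrate against $\dd V(y_1)\cdots\dd V(y_n)$ over the set $\{y_1+\cdots+y_n\leq t\}$. By symmetry,
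$$
tV_n(t)=\int_{[0,\,t]}(t-y)\,\dd V_n(y)+n\int_{[0,\,t]}\int_{[0,\,t-y]}z\,\dd V(z)\,\dd V_{n-1}(y)\leq c(n+1)\big(V_n(t)+V_{n+1}(t)\big).
$$
The resulting inequality also holds for $n=0$. Thus $0<V_n(t)\leq 2c(n+1)t^{-1}V_{n+1}(t)$ whenever $t\geq 2c(n+1)$, where positivity follows by induction on $n$.

As before, we may assume that $j\geq 2$. Then $V_{j-2}(t)=o(V_{j-1}(t))$ by the last bound. For $h>0$, the function $g:=\1_{[0,\,h)}\ast V$ is bounded by Lemma \ref{lem:first}, so, as in \cite{BIMR},
$$
V_{j-1}(t)-V_{j-1}(t-h)=(g\ast V_{j-2})(t)=O(V_{j-2}(t))=o(V_{j-1}(t)).
$$
This is \eqref{eq:ratio} for negative shifts. Applying it at time $t+h$ to the function $j(\cdot-h)$ gives the positive shifts.\qed

\section{Appendix}

The classical key renewal theorem (see Section V.4 of \cite{Asmussen}) states that if $\xi$ is nonlattice and $f$ is directly Riemann integrable on $[0,\infty)$, then $(f\ast U)(t)\to I=\m^{-1}\int_0^\infty f(y)\,\dd y$. It carries over to $V$ at once.

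\begin{lemma}\label{lem:first}
For such $\xi$ and $f$, the function $f\ast V$ is bounded, and $(f\ast V)(t)\to I$.
\end{lemma}

\begin{proof}
The function $f\ast U$ converges at infinity and satisfies $|(f\ast U)(t)|\leq U(t)\sup|f|$, so it is bounded. Both claims now follow from $(f\ast V)(t)=\me(f\ast U)(t-\eta)$, the second by bounded convergence.
\end{proof}

\end{document}
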